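# Sharp rates and almost sure convergence for the eigenpairs of the 1d stochastic Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumaz and Labbé proved that the weighted eigenpair measure of the stochastic Dirac operator on an interval of length $\tau$ converges in probability to its infinite-volume counterpart, without a rate. We compute the exact exponential rate of every positive moment of the error, for every admissible exponential weight. The rate has a phase transition, caused by eigenfunctions with two resonant humps. We also prove almost sure convergence along sequences, find the exact almost sure rates, and show that convergence along $\tau_n=c\log n$ has a sharp threshold in $c$. Finally we prove the conjecture of Dumaz and Labbé on the density-density correlator.

## 1. Introduction

### 1.1 Setting and previous results

Fix $\kappa_0\ge0$ and $\kappa>0$. Dumaz and Labbé [DL] constructed the self-adjoint operator

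$$
\mathcal S_\infty=J\partial_t+\begin{pmatrix}\kappa_0\dot B_0+\kappa\dot B_1&\kappa\dot B_2\\ \kappa\dot B_2&\kappa_0\dot B_0-\kappa\dot B_1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$

on $L^2(\mathbb R,\mathbb R^2)$. The $\dot B_i$ are independent white noises, read in the Stratonovich sense. Put $e(\theta)=(\sin\theta,\cos\theta)^\top$. Let $\mathcal S_\tau$ be the operator with the same noise on $[-\tau/2,\tau/2]$ and boundary conditions $f(\pm\tau/2)\parallel e(\beta_\pm)$.

Let $(\lambda_{j,\tau},\Psi_{j,\tau})_j$ be the normalized eigenpairs, for $\tau\le\infty$. As in [DL], finite-volume eigenfunctions are extended to $\mathbb R$ by interpolating linearly to zero over a unit interval.

For $0\le a<1$, let $\mathcal F_a$ be the space of continuous $f\in L^2(\mathbb R,\mathbb R^2)$ with $e^{a\kappa^2|t|}f(t)\to0$ at infinity, normed by

$$
\|f\|_a=\|f\|_{L^2}+\sup_t e^{a\kappa^2|t|}|f(t)|.
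$$

Its quotient $\tilde{\mathcal F}_a$ by sign carries the metric $d_a(f,g)=\min_\pm\|f\pm g\|_a$. The space used in [DL] is $\tilde{\mathcal F}_{1/2}$. For $a\ge1$ the eigenfunctions of $\mathcal S_\infty$ have infinite norm, by Lemma 3.1 below. The weighted eigenpair measures on $\mathbb R\times\tilde{\mathcal F}_a$ are

$$
\mu_\tau=\sum_j|\Psi_{j,\tau}(0)|^2\,\delta_{(\lambda_{j,\tau},\Psi_{j,\tau})},\qquad \tau\le\infty .
$$

The best previous result is the main theorem of [DL].

> **[DL, Theorem 2 and Corollary 3].** Let $a=1/2$ and fix $\beta_\pm$. Then $\mu_\tau\to\mu_\infty$ in probability, vaguely in the first coordinate and weakly in the second. Integrals of test functions converge in every $L^p$. The eigenpairs converge in probability under an enumeration of the finite-volume eigenpairs that depends on the infinite-volume ones.

To my knowledge, no rate and no almost sure statement was known. For Anderson-type models, Germinet and Klopp [GK] approximate eigenvalues in a large box by eigenvalues in smaller boxes, with high probability. Their estimates do not identify sharp exponents.

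### 1.2 New results

For a compact interval $I$ of positive length, define the bounded-Lipschitz distance

$$
D_{a,I}(\tau)=\sup\big\{|\mu_\tau(G)-\mu_\infty(G)|:\ |G|\le1,\ \operatorname{Lip}(G)\le1,\ G=0\text{ off }I\times\tilde{\mathcal F}_a\big\}.
$$

The metric on $\mathbb R\times\tilde{\mathcal F}_a$ is $|\lambda-\nu|+d_a(f,g)$. Convergence of $\mu_\tau$ in the above topology is equivalent to $D_{a,I}(\tau)\to0$ for all $I$.

**Theorem 1 (exact rate of all moments).** *For all $a\in[0,1)$, $p>0$ and $I$, uniformly in the boundary conditions,*

$$
\lim_{\tau\to\infty}\frac{2}{\kappa^2\tau}\log\mathbb E\big[D_{a,I}(\tau)^p\big]=-s\Big(1-a-\frac s2\Big),\qquad s=\min\Big\{p,\ 1-a,\ \frac{2(1+a)}3\Big\}.
$$

For $p\ge1$ the limit is

$$
-\tfrac49(1+a)(1-2a)\quad\text{if }a\le\tfrac15,\qquad\qquad -\tfrac12(1-a)^2\quad\text{if }a\ge\tfrac15 .
$$

Thus these moments equal $e^{-\kappa^2\tau/16+o(\tau)}$ in the topology of [DL], and $e^{-2\kappa^2\tau/9+o(\tau)}$ for $a=0$.

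For $a\ge1/5$ the rate comes from eigenfunctions that are unusually large at the boundary. For $a<1/5$ it comes from eigenfunctions with two resonant humps, whose balance is upset by the boundary condition.

In the next theorem we enumerate the eigenpairs of *each operator separately*, by decreasing $|\Psi(0)|^2/(1+\lambda^2)$, breaking ties by the eigenvalue. In Theorems 2 and 3, the lengths $\tau_n$ and the boundary conditions are deterministic, and the latter may depend on $n$.

**Theorem 2 (almost sure convergence and rates).** *Let $a\in[0,1)$.*

*(i) Suppose $\sum_n e^{-b\kappa^2\tau_n/2}<\infty$ for some $b\in(0,1-a)$. Then almost surely $D_{a,I}(\tau_n)\to0$ for all $I$, and $(\lambda_{m,\tau_n},\Psi_{m,\tau_n})\to(\lambda_{m,\infty},\Psi_{m,\infty})$ in $\mathbb R\times\tilde{\mathcal F}_a$ for all $m$.*

*(ii) Suppose $\tau_n/\log n\to\infty$. Then almost surely, for all $I$ and $m$,*

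$$
\lim_n\frac{\log D_{a,I}(\tau_n)}{\tau_n}=\lim_n\frac{\log d_a(\Psi_{m,\tau_n},\Psi_{m,\infty})}{\tau_n}=-\frac{(1-a)\kappa^2}{2},
$$

$$
\lim_n\frac{\log|\lambda_{m,\tau_n}-\lambda_{m,\infty}|}{\tau_n}=-\kappa^2 .
$$

**Theorem 3 (sharp threshold).** *Let $a\in(0,1)$, $\tau_n=c\log n$ with $c>0$, and $c_*=2/((1-a)\kappa^2)$. If $c>c_*$, then $\mu_{\tau_n}\to\mu_\infty$ almost surely. If $c\le c_*$, then almost surely no eigenfunction of $\mathcal S_\infty$ is the limit in $\mathcal F_a$, as $n\to\infty$, of eigenfunctions of $\mathcal S_{\tau_n}$, and $\mu_{\tau_n}\not\to\mu_\infty$.*

In particular, the convergence in [DL, Theorem 2] holds almost surely along the integers and fails almost surely along the reals.

The last result is [DL, Conjecture 6.5]. The formula goes back to the physics papers of Gogolin [Go] and Kolokolov [Ko]. By [DL, Corollary 5], it gives the density-density correlator of $\mathcal S_\infty$.

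**Theorem 4.** *Let $S(t)=\exp(\kappa W(t)-\kappa^2|t|)$, where $W$ is a two-sided Brownian motion. For all $r\in\mathbb R$,*

$$
\mathbb E\frac{S(r)^2}{\|S\|_{L^2}^2}=4\pi^2\kappa^2e^{-\kappa^2|r|/2}\int_0^\infty\frac{t\sinh\pi t}{\cosh^3\pi t}\Big(t^2+\frac14\Big)^2e^{-2\kappa^2t^2|r|}\,dt .
$$

**Method.** The proof in [DL] is by compactness. We instead match eigenpairs explicitly. Section 3 describes the whole noise as seen from an eigenpair, extending [DL, Theorem 4]. It uses the classical idea of averaging over boundary conditions [Ca]; see [RV, Du, VV] for related descriptions. Section 4 shows that the finite-volume Green function at an infinite-volume eigenvalue is almost of rank one. Sections 5 and 6 solve the resulting large deviation problem. The two-hump eigenfunctions are a form of Mott's hybridized states; see [ISOF] for the physics.

## 2. Preliminaries

### 2.1 Normalization

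By [DL, Proposition 3.10 and its proof], multiplication by a rotation matrix depending only on $B_0(t)$ removes $\kappa_0\dot B_0$ and rotates $(\dot B_1,\dot B_2)$. Given $B_0$, the rotated noises are again independent white noises. This map preserves pointwise norms and shifts $\beta_\pm$ by $B_0$-measurable angles. Conditioning on $B_0$, we may assume $\kappa_0=0$.

Brownian scaling then reduces the problem to

$$
\kappa=1\quad\text{on }[-L,L],\qquad L=\kappa^2\tau/2 .
$$

This rescales $I$ and changes distances by bounded factors.

We index finite-volume objects by $L$ and write $D$ for $D_{a,I}$. We write $(\lambda_j,\Psi_j)$ for infinite-volume eigenpairs and $(\nu,\Phi)$ for finite-volume ones. We use only two properties of the extension of $\Phi$, and both survive the reductions: $|\Phi(t)|\le|\Phi(\pm L)|$ for $\pm t\ge L$, and $\Phi$ vanishes beyond a fixed distance from $[-L,L]$.

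We write $X\preceq X'$ if $X\le e^{CL^{2/3}}X'$ for $L\ge L_0$. Here $C$ and $L_0$ are deterministic and independent of boundary conditions, energies and time variables. We write $X\approx X'$ if $X\preceq X'\preceq X$.

### 2.2 Facts used from [DL]

**(F1)** [DL, Section 3]. There is a jointly continuous fundamental matrix $Y_\nu(t)$, $\nu\in\mathbb C$, with $Y_\nu(0)=\mathrm{Id}$ and determinant one. The operators are conjugate through $Y_0$ to canonical systems, in the limit point case at $\pm\infty$. So the usual ODE theory holds pathwise for all energies at once.

In particular, $Y_\nu(t)$ is entire in $\nu$. Eigenfunctions are the solutions $Y_\nu(\cdot)x$ that satisfy the boundary conditions or, on the line, lie in $L^2$. Put $[f,g]=f^\top Jg$. For solutions $f,g$ at energies $\lambda,\nu$,

$$
[f,g]'=(\nu-\lambda)f^\top g. \tag{2.1}
$$

Let $y_\pm$ be solutions at energy $\nu$ satisfying the condition at $\pm L$. The integral operator with kernel

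$$
K(t,u)=y_+(t)y_-(u)^\top\mathbf 1_{u\le t}+y_-(t)y_+(u)^\top\mathbf 1_{u>t} \tag{2.2}
$$

maps into the domain of $\mathcal S_L$, and $(\mathcal S_L-\nu)K=[y_-,y_+]\,\mathrm{Id}$. The same holds on the line for non-real $\nu$, with $y_\pm$ square integrable at $\pm\infty$.

**(F2)** [DL, Sections 3.1–3.2]. For fixed real $\lambda$ and fixed real initial data, a solution $S_te(\gamma_t)$ satisfies, for $t\ge0$, the Itô equations

$$
d\gamma=\lambda\,dt+\operatorname{Re}(e^{2i\gamma}d\mathcal B),\qquad d\log S=dt+\operatorname{Im}(e^{2i\gamma}d\mathcal B),\qquad \mathcal B=B_1+iB_2 .
$$

On the negative half-line the same equations hold in reversed time, with $-\lambda$ and independent noise.

**(F3)** [DL, Theorems 1 and 6, Proposition 5.4]. Almost surely $\mathcal S_\infty$ has dense simple pure point spectrum. For fixed $\beta_\pm$, the matrix measures $\sum\Phi(0)\Phi(0)^\top\delta_\nu$ converge vaguely to $\sum_j\Psi_j(0)\Psi_j(0)^\top\delta_{\lambda_j}$, almost surely.

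**(F4)** [DL, Proposition 3.14]. The law of $\sum_j|\Psi_j(0)|^2\delta_{\lambda_j-E}$ does not depend on $E$.

### 2.3 Total mass

**Lemma 2.1.** *The variable $\Theta=\sum_j|\Psi_j(0)|^2/(1+\lambda_j^2)$ has moments of all positive orders. For all $l\ge1$, $L\ge1$ and all boundary conditions,*

$$
\left|\log\frac{\mu_L\big((l^2+\lambda^2)^{-1}\big)}{\mu_\infty\big((l^2+\lambda^2)^{-1}\big)}\right|\le2e^{-2(L-1)} .
$$

*Proof.* In finite or infinite volume, take $y_\pm$ at energy $il$, normalized by $y_\pm(0)=(1,\pm m_\pm)^\top$. Let $Q=\operatorname{Im}(\overline{y_{+,1}}\,y_{+,2})$. By (2.1), $Q'=-l|y_+|^2$. So $Q(t)$ is the integral of $l|y_+|^2$ from $t$ to the right endpoint, and $Q(0)=\operatorname{Im}m_+$. The left side is symmetric. Parseval's identity for the resolvent kernel at $t=0$ gives

$$
l\,\mu\Big(\frac1{l^2+\lambda^2}\Big)=\frac{(1+|m_-|^2)\operatorname{Im}m_++(1+|m_+|^2)\operatorname{Im}m_-}{|m_++m_-|^2}=\operatorname{Im}\frac{m_+m_--1}{m_++m_-}. \tag{2.3}
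$$

Since $2Q\le|y_+|^2$, we have $Q'\le-2Q$. Hence $\operatorname{Im}m_+\ge e^{2(L-1)}\int_{L-1}^L|y_+|^2$. The Wronskian of the finite- and infinite-volume solutions is constant, so

$$
|m_+^L-m_+^\infty|\le\int_{L-1}^L|y_+^L||y_+^\infty|\le e^{-2(L-1)}\sqrt{\operatorname{Im}m_+^L\,\operatorname{Im}m_+^\infty}.
$$

The hyperbolic distance from $m_+^L$ to $m_+^\infty$ is therefore at most $e^{-2(L-1)}$, and likewise for $m_-$. The function (2.3) is positive and harmonic in each variable on the upper half-plane. Harnack's inequality gives the stated bound.

Finally, $\frac{m_+m_--1}{m_++m_-}=\frac1{1/m_++1/m_-}-\frac1{m_++m_-}$. Taking $l=1$,

$$
\Theta\le\frac{1+|m_+|^2}{\operatorname{Im}m_+}=\frac{|y_+(0)|^2}{\int_0^\infty|y_+|^2}\le\sup_{0\le t\le1}\|Y_i(t)^{-1}\|^2=\sup_{0\le t\le1}\|Y_i(t)\|^2 .
$$

This has all moments, because $Y_i$ solves a linear SDE with constant coefficients. ∎

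In particular, $D\le C\Theta$ for $L\ge1$.

## 3. The noise seen from an eigenpair

Choose signs so that $\Psi_j(0)=|\Psi_j(0)|e(\theta_j)$ with $\theta_j\in[0,\pi)$. Define two measures $\hat{\mathbb P}$ and $\mathbb P_0$ on triples $(\lambda,\theta,\omega)$ by

$$
\hat{\mathbb E}[X]=\mathbb E\sum_j\frac{|\Psi_j(0)|^2}{1+\lambda_j^2}X(\lambda_j,\theta_j,\omega),\qquad \mathbb P_0=\frac{d\lambda}{\pi(1+\lambda^2)}\otimes\frac{d\theta}\pi\otimes\mathbb P .
$$

A property holds $\hat{\mathbb P}$-a.s. exactly when, $\mathbb P$-a.s., it holds for every eigenpair. Let $\mathscr B_T$ be the $\sigma$-field generated by $\lambda$, $\theta$ and the noise on $[-T,T]$.

For a triple, put

$$
y=Y_\lambda e(\theta)=S\,e(\gamma),\quad\gamma_0=\theta,\qquad z=Y_\lambda e'(\theta)=\partial_\theta y .
$$

Since $[y,z]=1$, we have $\partial_\theta\gamma=S^{-2}$ and

$$
z=S^{-1}e'(\gamma)+MS\,e(\gamma),\qquad M=\partial_\theta\log S . \tag{3.1}
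$$

Under $\hat{\mathbb P}$, the selected eigenfunction is $\Psi=y/N$, where $N=\|S\|_{L^2}=1/|\Psi(0)|$.

**Lemma 3.1.** *On $\mathscr B_T$ we have $d\hat{\mathbb P}=S_T^{-2}S_{-T}^{-2}\,d\mathbb P_0$. So $\hat{\mathbb P}$ is a probability measure, under which $\lambda$ is Cauchy, $\theta$ is uniform, and*

$$
S_t=e^{W_1(t)-|t|},\qquad\gamma_t=\theta+\lambda t+W_2(t),\qquad M_t=2\int_0^tS^{-2}\,dW_2 .
$$

*Here $W_1,W_2$ are two-sided Brownian motions, $\lambda,\theta,W_1,W_2$ are independent, and the stochastic integral runs outward from $0$.*

*Proof.* Under $\mathbb P_0$, (F2) shows that $\log S_t-|t|$ and $W_2$ are independent Brownian motions. Differentiating (F2) in $\theta$ gives the formula for $M$. Moreover $S_T^{-2}S_{-T}^{-2}$ is the exponential martingale that changes the outward drift of $\log S$ from $1$ to $-1$. By Girsanov's theorem, it suffices to prove the density formula.

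Let $\pi_L=\sum|\Phi(0)|^2\delta_{(\nu,\theta_\Phi)}$ on $\mathbb R\times(\mathbb R/\pi\mathbb Z)$, where $\Phi(0)\parallel e(\theta_\Phi)$. Define $\pi_\infty$ in the same way. By (2.1), $\partial_\lambda\gamma_t=S_t^{-2}\int_0^tS^2$. So the map $(\lambda,\theta)\mapsto(\gamma_L,\gamma_{-L})$ modulo $\pi$ has Jacobian $S_L^{-2}S_{-L}^{-2}\int_{-L}^LS^2$. The preimages of $(\beta_+,\beta_-)$ are the atoms of $\pi_L$, and their masses are $1/\int_{-L}^LS^2$. For $G$ continuous with compact support, the area formula gives

$$
\iint_{[0,\pi)^2}\pi_L(G)\,d\beta_+d\beta_-=\iint G(\lambda,\theta)\,S_L^{-2}S_{-L}^{-2}\,d\lambda\,d\theta . \tag{3.2}
$$

Next, $\pi_L\to\pi_\infty$ vaguely, almost surely. Indeed, by (F3), any limit point $\pi'$ has the same first marginal as $\pi_\infty$. Testing the limiting matrix at $\lambda_j$ against $e'(\theta_j)$ gives $\int\sin^2(\theta-\theta_j)\,\pi'(\{\lambda_j\}\times d\theta)=0$. Hence $\pi'=\pi_\infty$.

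Multiply (3.2) by a bounded function of the noise on $[-T,T]$ and take expectations. The martingale property replaces $L$ by $T$ on the right. On the left, let $L\to\infty$, using the domination $|\pi_L(G)|\le C\Theta$. This proves the density formula. ∎

We now bring in the boundary conditions. By (3.1), the solution $y_\pm=y+\epsilon_\pm z$ satisfies the condition at $\pm L$ when

$$
\frac1{\epsilon_\pm}=S_{\pm L}^{-2}\,\xi_\pm-M_{\pm L},\qquad\xi_\pm=\cot(\beta_\pm-\gamma_{\pm L}). \tag{3.3}
$$

Since $\theta$ is uniform, each $\xi_\pm$ is a standard Cauchy variable independent of $(\lambda,W_1,W_2)$. Given $(\lambda,W_1)$, the variable $M_t$ is centered Gaussian with variance $V_t=4|\int_0^tS^{-4}|$. Put

$$
\zeta=\max\big\{1,\ |\epsilon_+|\sqrt{V_L},\ |\epsilon_-|\sqrt{V_{-L}}\big\}.
$$

Conditioning also on $\xi_\pm$ and bounding the Gaussian density gives

$$
\hat{\mathbb P}(\zeta>x\mid\lambda,W_1)\le2/x . \tag{3.4}
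$$

Let $\mathcal G$ be the event that both of the following hold:

- $|\log S_t-\log S_u|\le L^{2/3}$ whenever $|t-u|\le1$ and $|t|,|u|\le L+1$;
- $\sup_{0\le t\le k}|M_{\pm t}|\le L\sqrt{V_{\pm k}}$ for all integers $1\le k\le L+1$.

Gaussian maximal inequalities give $\hat{\mathbb P}(\mathcal G^c)\le e^{-cL^{4/3}}$ for large $L$.

Let $\underline S_t\le1$ be the minimum of $S$ between $0$ and $t$. On $\mathcal G$ we have $\sqrt{V_t}\approx\underline S_t^{-2}$ for $1\le|t|\le L+1$. Consequently, on $\mathcal G$ and for $|t|\le L$,

$$
S_t\preceq N,\qquad|M_t|\preceq\underline S_t^{-2},\qquad|z(t)|\preceq S_t\,\underline S_t^{-2},\qquad|\epsilon_\pm|\preceq\zeta\,\underline S_{\pm L}^2 . \tag{3.5}
$$

In particular $N\succeq1$.

## 4. Matching the eigenpairs

Put $w=[y_-,y_+]=\epsilon_+-\epsilon_-$. Let $f$ equal $y_+/N$ on $[0,L]$, $y_-/N$ on $[-L,0)$, and $0$ elsewhere. Extend the kernel (2.2) by zero outside $[-L,L]^2$. Since $y_+-y_-=wz$, we can write

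$$
N^{-2}K=f\otimes f+R .
$$

The kernel $R(t,u)$ vanishes when $t$ and $u$ lie on opposite sides of the origin. When they lie on the same side,

$$
|R(t,u)|=N^{-1}|w|\,|z(t_*)|\,|f(t^*)|, \tag{4.1}
$$

where $t_*$ is the one nearer to the origin and $t^*$ is the other. Set

$$
\eta=\|f-\Psi\|_{L^2}+\|R\|_{\mathrm{HS}} .
$$

**Lemma 4.1.** *If $\eta\le1/20$, then $\mathcal S_L$ has a normalized eigenpair $(\nu,\Phi)$ with $\|\Phi\mathbf 1_{[-L,L]}-\Psi\|_{L^2}\le5\eta$ and*

$$
\frac{|w|}{2N^2}\le|\nu-\lambda|\le\frac{2|w|}{N^2}, \tag{4.2}
$$

$$
|\Phi(t)-f(t)|\le C\eta|f(t)|+C\|R(t,\cdot)\|_{L^2},\qquad|t|\le L. \tag{4.3}
$$

*Proof.* The compact symmetric operator $N^{-2}K$ is within $3\eta$ of $\Psi\otimes\Psi$ in norm. So its top eigenvalue $k$ satisfies $|k-1|\le3\eta$. Let $\Phi$ be a corresponding unit eigenvector with $\langle\Phi,\Psi\rangle\ge0$. Its component orthogonal to $\Psi$ has norm at most $3\eta/k$, which gives the $L^2$ bound.

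Since $(\mathcal S_L-\lambda)K=w\,\mathrm{Id}$, the function $\Phi$ is an eigenfunction with eigenvalue $\nu=\lambda+w/(kN^2)$. Finally, $k\Phi=\langle f,\Phi\rangle f+R\Phi$ and $\langle f,\Phi\rangle=1+O(\eta)$. ∎

Define $g_t=(\underline S_{\pm L}/\underline S_t)^2$ for $|t|\le L$, where $\pm$ is the sign of $t$ and $0$ counts as positive. Set $g_t=1$ for $|t|>L$. Then $g\le1$, and $g$ is nondecreasing in $|t|$ on each side. Put

$$
A_\pm=\sum_{k\ge0}\ \sup_{k<\pm t\le k+1}e^{a|t|}S_tg_t,\qquad H_\pm=\sup_{0\le\pm t\le L}\Big(e^{a|t|}S_t+\frac{S_t}{\underline S_t}\Big)\ge1,
$$

$$
Z=\frac{A_+H_-+A_-H_+}N .
$$

These quantities depend only on $W_1$.

**Proposition 4.2.** *There is a constant $C_0$ with the following property. Put $\Delta^*=e^{C_0L^{2/3}}\zeta Z$. For large $L$, on $\mathcal G\cap\{\Delta^*\le1/4\}$, Lemma 4.1 applies and*

$$
|\nu-\lambda|+\|\Phi-\Psi\|_a+\Big|\frac{|\Phi(0)|^2}{|\Psi(0)|^2}-1\Big|\le\Delta^* .
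$$

*Proof.* Work on $\mathcal G\cap\{\zeta Z\le1/4\}$. We show that $\eta\preceq\zeta Z$, and that the left side is $\preceq\zeta Z$ when $\eta\le1/20$. It then suffices to take $C_0$ large.

Write $r=S/N=|\Psi|$ and $b=\sup_{|t|\le L}r_tg_t\le Z$. By (3.5) and the definitions, for $|t|\le L$,

$$
r_t\preceq1,\qquad|f(t)-\Psi(t)|\preceq\zeta r_tg_t,\qquad e^{a|t|}r_tg_t\le Z . \tag{4.4}
$$

Hence $|f|\preceq1$ and $|f|\preceq\zeta r$. Also $\|r\|_{L^2(|t|>L)}\le e^{-aL}Z$.

*Step 1: $b\,e^{a|t|}|f(t)|\preceq Z$.* Let $|t|,|u|\le L$. If they lie on the same side, let $v$ be the one farther from the origin. Monotonicity of $g$ gives

$$
r_ug_u\,e^{a|t|}r_t\preceq e^{a|v|}g_vr_v\le Z .
$$

If they lie on opposite sides, the same product is at most $A_\pm H_\mp/N^2\preceq Z$. So $b\,e^{a|t|}r_t\preceq Z$. The claim follows from (4.4) and $\zeta b\le1$.

*Step 2: the kernel $R$.* Take $t,u\ge0$; the other side is symmetric. In (4.1), bound $|w|$ by $|\epsilon_+|+|\epsilon_-|$. The first resulting term is $\preceq\zeta b|f(t^*)|$. The second is

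$$
\preceq\frac{\zeta^2S_{-L}^2}{N^2}\,\frac{S_{t_*}S_{t^*}}{\underline S_{t_*}^2}\le\Big(\frac{\zeta S_{-L}H_+}N\Big)^2\le\big(\zeta Ze^{-aL}\big)^2 .
$$

Here we used $\underline S_{t_*}\ge\underline S_{t^*}$ and $e^{aL}S_{-L}\le A_-$. Therefore

$$
|R(t,u)|\preceq\zeta b|f(t^*)|+\zeta Ze^{-aL},\qquad\eta\preceq\zeta b+\zeta Ze^{-aL}\preceq\zeta Z .
$$

*Step 3: the eigenfunction.* By Steps 1 and 2, both $e^{a|t|}|R(t,u)|$ and $\eta\,e^{a|t|}|f(t)|$ are $\preceq\zeta Z$. So (4.3) and (4.4) give $e^{a|t|}|\Phi(t)-\Psi(t)|\preceq\zeta Z$ on $[-L,L]$.

Outside $[-L,L]$, the function $\Psi$ contributes at most $2Z$ to the norm. The function $\Phi$ contributes at most $Ce^{aL}\max_\pm|\Phi(\pm L)|\preceq\zeta Z$. Thus $\|\Phi-\Psi\|_a\preceq\zeta Z$.

*Step 4: the eigenvalue and the weight.* Since $\|r\|_{L^2(|t|>L)}\le1/4$, some $u\in[-L,L]$ has $r_u\succeq1$. Say $u\ge0$. Then

$$
\underline S_L^2\le g_u\preceq r_ug_u\le Z,\qquad\underline S_{-L}^2\le A_-\preceq A_-r_u\le Z .
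$$

So $|\epsilon_\pm|$ and $|w|$ are $\preceq\zeta Z$, and (4.2) bounds $|\nu-\lambda|$. By (4.1), $\|R(0,\cdot)\|_{L^2}\le2|w|/N$. Now (4.3) gives

$$
|N\Phi(0)-y(0)|\le|\epsilon_+|+C\eta(1+|\epsilon_+|)+C|w|\preceq\zeta Z .
$$

Since $|y(0)|=1$, this bounds the last term. ∎

On the event of Proposition 4.2, call the eigenpair *matched*, call $(\nu,\Phi)$ its *partner*, and set $\Delta=\Delta^*$. Otherwise set $\Delta=1$. Then $\Delta\preceq\zeta Z$ on $\mathcal G$. Distinct eigenpairs have distinct partners, because two orthonormal functions cannot both be within $1/4$ of $\pm\Phi$.

For an integer $k\ge1$, put

$$
h_k(\lambda)=\prod_{l=1}^k\frac1{l^2+\lambda^2},\qquad\Sigma_k=\sum_jh_k(\lambda_j)|\Psi_j(0)|^2\Delta_j ,
$$

where $\Delta_j=\Delta(\lambda_j,\theta_j,\omega)$.

**Corollary 4.3.** $D\le C_{k,I}\,(\Sigma_k+\Theta e^{-2L})$.

*Proof.* Consider the measures $h_k\mu_L$ and $h_k\mu_\infty$. Since $(\log h_k)'$ is bounded, the absolute differences between the masses of partners sum to at most $C\Sigma_k$. The unmatched atoms of $h_k\mu_\infty$ have total mass at most $\Sigma_k$.

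By partial fractions and Lemma 2.1, the total masses of the two measures differ by at most $C\Theta e^{-2L}$. So the atoms of $h_k\mu_L$ that are not partners have total mass at most $C(\Sigma_k+\Theta e^{-2L})$.

If $G$ is a test function in the definition of $D$, then $G/h_k$ is bounded and Lipschitz with constants depending only on $k$ and $I$. Integrate it against the two measures, and use that partners are at distance at most $\Delta_j$. ∎

## 5. The upper bound in Theorem 1

Put

$$
\Lambda(x)=\frac{x^2}2-x,\qquad\Gamma(s)=-\Lambda(s)-as=s\Big(1-a-\frac s2\Big).
$$

The function $\Lambda$ is convex, symmetric about $1$, and negative on $(0,2)$.

Given at most four times $t_i\ge0$ and exponents $|c_i|\le2$, we have

$$
\hat{\mathbb E}\prod_i\sup_{[t_i,t_i+1]}S^{c_i}\le C\exp\int_0^\infty\Lambda(\vartheta(v))\,dv,\qquad\vartheta=\sum_ic_i\mathbf 1_{[0,t_i]} . \tag{5.1}
$$

Indeed, the exponential equals $\hat{\mathbb E}\prod S_{t_i}^{c_i}$. After tilting by this product, $\log S$ is a Brownian motion with bounded drift. Its oscillations on unit intervals then have uniformly bounded exponential moments. In particular, (5.1) gives $\hat{\mathbb E}N^x<\infty$ for $0<x<2$.

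**Proposition 5.1.** *If $0<s\le\min\{1-a,\frac23(1+a)\}$, then $\hat{\mathbb E}[N^{2-2s}\Delta^s]\preceq e^{-\Gamma(s)L}$.*

*Proof.* Note that $s\le4/5$ and $\Gamma:=\Gamma(s)>0$. By Hölder's inequality, the contribution of $\mathcal G^c$ is superexponentially small. Put

$$
\alpha=\max(2-3s,0),\qquad\rho=\min(s,2-2s),\qquad N_\pm=\max\big(1,\|S\|_{L^2(\mathbb R_\pm)}\big).
$$

Then $\alpha+\rho=2-2s$. On $\mathcal G$ we have $N\succeq1$, so

$$
N^{2-2s}\Delta^s\preceq\zeta^sN_+^\alpha N_-^\alpha\big(A_+^sH_-^s+A_-^sH_+^s\big).
$$

By (3.4), $\hat{\mathbb E}[\zeta^s\mid W_1]\le C$. The two sides of $W_1$ are independent and have the same law. It therefore suffices to prove

$$
\hat{\mathbb E}[N_+^\alpha A_+^s]\preceq e^{-\Gamma L},\qquad\hat{\mathbb E}[N_+^\alpha H_+^s]\preceq1 . \tag{5.2}
$$

If $\alpha>0$, we use $N_+^\alpha\le\sum_{i\ge0}\sup_{[i,i+1]}S^\alpha$ and $\Lambda(\alpha)<0$. If $\alpha=0$, this factor and the sums over $i$ below are omitted.

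For the first bound, use $A_+^s\le C\sum_ke^{ask}\sup_{[k,k+1]}(S^sg^s)$. For $k\le L-1$ and $t\in[k,k+1]$, since $\rho\le2s$,

$$
g_t^s\le\min\big(1,S_L/\underline S_t\big)^{2s}\le S_L^\rho\sum_{j=0}^k\sup_{[j,j+1]}S^{-\rho}.
$$

By (5.1), the term with indices $(i,j,k)$ has expectation at most $C\exp(ask+\int\Lambda(\vartheta))$, where

$$
\vartheta=\alpha\mathbf 1_{[0,i]}+s\mathbf 1_{[0,k]}+\rho\mathbf 1_{[j,L]} .
$$

On $[0,k]$ we have $\vartheta\in[s,2-s]$, so $\Lambda(\vartheta)+as\le-\Gamma$. On $(k,L]$ we have $\vartheta\in\{s,2-2s\}$. Both values satisfy $\Lambda(\vartheta)\le-\Gamma$, because $\Lambda(s)+\Gamma=-as$ and

$$
\Lambda(2-2s)+\Gamma=s\big(\tfrac32s-1-a\big)\le0 . \tag{5.3}
$$

So the term is at most $C\exp(-\Gamma L+\Lambda(\alpha)(i-L)_+)$.

For $k>L-1$, use $g\le1$. The same computation bounds the term $(i,k)$ by $C\exp(-\Gamma k+\Lambda(\alpha)(i-k)_+)$. Summing all terms proves the first bound in (5.2).

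For the second bound, use

$$
H_+^s\le C\sum_{k\le L}e^{ask}\sup_{[k,k+1]}S^s+\sum_{j\le k\le L}\ \sup_{[k,k+1]}S^s\sup_{[j,j+1]}S^{-s}.
$$

After multiplication by $N_+^\alpha$, the terms from the first sum are again at most $C\exp(-\Gamma k+\Lambda(\alpha)(i-k)_+)$. For the second sum, $\vartheta=\alpha\mathbf 1_{[0,i]}+s\mathbf 1_{[j,k]}$ takes values in $[0,2]$. These terms are at most $C\exp(\Lambda(\alpha)(i-L)_+)$. The total is polynomial in $L$. ∎

Let $s$ be as in Theorem 1. Choose $k\ge1/s$, so that $(1+\lambda^2)h_k^s\le1$. Subadditivity of $x\mapsto x^s$ gives

$$
\mathbb E\Sigma_k^s\le\mathbb E\sum_jh_k(\lambda_j)^s|\Psi_j(0)|^{2s}\Delta_j^s\le\hat{\mathbb E}[N^{2-2s}\Delta^s].
$$

Since $\Gamma(s)\le2s$, Corollary 4.3 yields

$$
\mathbb ED^s\preceq e^{-\Gamma(s)L}. \tag{5.4}
$$

If $p>s$, then $D\le C\Theta$ and Hölder's inequality give $\mathbb ED^p\le C_r(\mathbb ED^s)^{1/r}$ for every $r>1$. Letting $r\downarrow1$ proves the upper bound in Theorem 1.

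## 6. The lower bound in Theorem 1

Let $\mathsf d=\min(1,\inf_\Phi d_a(\Psi,\Phi))$, where $\Phi$ runs over all normalized eigenfunctions of $\mathcal S_L$. Let $I'$ be the middle half of $I$. As a function of $\Psi$, the quantity $\mathsf d$ is Lipschitz and vanishes at the atoms of $\mu_L$. Multiplying it by a cutoff in $\lambda$ gives a test function. Hence

$$
D\ge c_I|\Psi_j(0)|^2\,\mathsf d_j\qquad\text{whenever }\lambda_j\in I'. \tag{6.1}
$$

Every $\Phi(L)$ is parallel to $e(\beta_+)$, so

$$
\mathsf d\ge\min\Big(1,\ \frac{e^{aL}S_L}{N\sqrt{1+\xi_+^2}}\Big). \tag{6.2}
$$

**Reduction to one eigenpair.** Suppose $\mathcal E$ is an event with $\hat{\mathbb P}(\mathcal E)\succeq e^{-\sigma L}$, on which $\lambda\in I'$, $N\preceq1$ and $\mathsf d\succeq e^{-xL}$. Let $\Omega'$ be the event that some eigenpair lies in $\mathcal E$. By (6.1), $D\succeq e^{-xL}$ on $\Omega'$. Also, for all $r>1$,

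$$
\hat{\mathbb P}(\mathcal E)\le\mathbb E[\Theta\mathbf 1_{\Omega'}]\le C_r\,\mathbb P(\Omega')^{1/r}.
$$

Therefore

$$
\liminf_{L\to\infty}L^{-1}\log\mathbb ED^p\ge-\sigma-px. \tag{6.3}
$$

**Construction of the events.** Let $\vartheta$ be a bounded step function on $[0,L]$ with at most three steps, extended by zero. Put $\varphi(t)=-|t|+\int_0^t\vartheta$, and assume $\varphi\le0$. Fix a deterministic time $t_2\in[1,L]$. Let $\mathcal E$ be the intersection of $\mathcal G$, $\{\lambda\in I'\}$ and the events

$$
\big\{|\log S_t-\varphi(t)|\le(L+|t|)^{2/3}\text{ for all }t\big\},
$$

$$
\big\{\zeta\le100,\ |\xi_+|\le100,\ |M_{t_2}|\ge\sqrt{V_{t_2}}/100\big\}.
$$

By the Cameron–Martin formula, the first has probability $\succeq\exp(-\frac12\int\vartheta^2)$. Indeed, under the shifted law its probability tends to one, and on it the stochastic integral in the density is $O(L^{2/3})$. The second has conditional probability at least $1/2$ given $(\lambda,W_1)$. Since $\mathcal G^c$ is superexponentially unlikely,

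$$
\hat{\mathbb P}(\mathcal E)\succeq\exp\Big(-\frac12\int\vartheta^2\Big).
$$

On $\mathcal E$ we have $N\approx1$, and $S_t\approx e^{\varphi(t)}$ for $|t|\le L$.

**Case 1: $s=\min(p,1-a)$.** Take $\vartheta=s\mathbf 1_{[0,L]}$ and $t_2=L$. By (6.2), we may take $\sigma=s^2/2$ and $x=1-a-s$. Either $p=s$ or $x=0$, so $\sigma+px=\Gamma(s)$. Now (6.3) is the required bound.

**Case 2: $s=\frac23(1+a)<\min(p,1-a)$.** Then $a<1/5$. Put $a'=a$ if $a>0$. If $a=0$, take any $a'\in(0,1/5)$. Let $q=\frac23(1+a')$ and

$$
\vartheta=q\mathbf 1_{[0,t_2]}+(2-2q)\mathbf 1_{[t_1,L]} .
$$

The times $0<t_1<t_2<L$ are the fixed multiples of $L$ determined by

$$
t_2-t_1=\frac{1-q-a'}{1-q+a'}\,t_1,\qquad L-t_2=\frac{1-q}{2q-1}\,(t_2-t_1).
$$

They exist because $1-q-a'=(1-5a')/3>0$.

On $[0,L]$, the profile $\varphi$ has successive slopes $-(1-q)$, $1-q$ and $-(2q-1)$. So it has a valley at $t_1$ and a second hump at $t_2$, with

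$$
\varphi(t_2)=-a't_2,\qquad\varphi(L)=\varphi(t_1).
$$

On $[0,L]$ we have $\vartheta^2/2=\vartheta\varphi'-\Lambda(\vartheta)$. Also $\int\vartheta\varphi'=-qa't_2$ and $\Lambda(2-q)=\Lambda(q)$. Hence

$$
\frac12\int\vartheta^2=-(\Lambda(q)+a'q)\,t_2-\Lambda(2-2q)(L-t_2)=2q(1-q)L .
$$

Put $\delta=e^{-a't_2}$, which is exponentially small in $L$. We now work on $\mathcal E$ and show that the eigenfunction $\Phi$ of Lemma 4.1 differs from $\Psi$ by $\succeq\delta$ at $t_2$.

By (3.5), $|f|\preceq S\preceq1$ on $[-L,L]$, $|\epsilon_-|\preceq e^{-2L}$, and $|\epsilon_+|+|w|\preceq\underline S_L^2\preceq\delta$. For $0\le t\le L$,

$$
(|\epsilon_+|+|w|)\,|z(t)|\preceq S_tg_t\preceq\delta . \tag{6.4}
$$

Indeed, for $t\ge t_1$ we have $S_t\preceq\delta$. For $t\le t_1$ we have $S_t\approx\underline S_t$, so $S_tg_t\preceq\underline S_L\preceq\delta$.

On the negative side $|z(t)|\preceq e^{|t|}$, so there $|f-\Psi|\preceq e^{-L}$ and $|R|\preceq|w|$. Also $\|\Psi\|_{L^2(|t|>L)}\preceq\delta$. Altogether $\eta\preceq\delta$, and Lemma 4.1 applies for large $L$.

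Since $|f|\preceq\delta$ on $[t_2,L]$, (4.1) and (6.4) give $|R(t_2,\cdot)|\preceq\delta^2$. By (4.3),

$$
|\Phi(t_2)-f(t_2)|\preceq\delta^2 .
$$

On the other hand, (3.3) and (3.5) give $|\epsilon_+|\succeq\underline S_L^2$. We also have $|M_{t_2}|\succeq\underline S_{t_2}^{-2}\approx\underline S_L^{-2}$. By (3.1),

$$
|f(t_2)-\Psi(t_2)|\ge|\epsilon_+|\,|M_{t_2}|\,S_{t_2}/N\succeq\delta .
$$

Thus $\|\Phi-\Psi\|_a\succeq e^{at_2}\delta\ge e^{-(a'-a)L}$. Every other normalized eigenfunction of $\mathcal S_L$, including $-\Phi$, is at $L^2$ distance at least $\sqrt2-5\eta\ge1$ from $\Psi$.

So (6.3) holds with $\sigma=2q(1-q)$ and $x=a'-a$. If $a>0$, then $x=0$ and $\sigma=\Gamma(s)$. If $a=0$, let $a'\downarrow0$. All estimates were uniform in $\beta_\pm$, so Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Here $L$ runs through the sequence $L_n=\kappa^2\tau_n/2$.

**(i)** Under $\hat{\mathbb P}$, almost surely $\log S_t=-|t|+o(|t|)$. Hence $H_\pm=e^{o(L)}$ and $Z\le e^{-(1-a)L+o(L)}$. By (3.4) and the Borel–Cantelli lemma, eventually $\mathcal G$ holds and $\zeta\le e^{bL}$. Therefore

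$$
\Delta\le e^{-(1-a-b)L+o(L)}\qquad\hat{\mathbb P}\text{-a.s.} \tag{7.1}
$$

So almost surely every eigenpair is eventually matched, with $\Delta_j\to0$. Dominated convergence gives $\Sigma_1\to0$. Corollary 4.3 then gives $D\to0$.

It remains to identify the enumeration. Almost surely the infinite-volume ordering weights are distinct. To see this, work in the original variables. For $j\ne k$, the equation

$$
\frac{|\Psi_j(0)|^2}{1+(\lambda_j-E)^2}=\frac{|\Psi_k(0)|^2}{1+(\lambda_k-E)^2}
$$

has at most two solutions $E$, since $\lambda_j\ne\lambda_k$. So ties occur for only countably many $E$. By Fubini's theorem and (F4), a tie at $E=0$ has probability zero.

After normalization, the ordering weight is proportional to $|\Psi(0)|^2/(1+\kappa^4\lambda^2)$, which is comparable to $h_1(\lambda)|\Psi(0)|^2$. As in the proof of Corollary 4.3, the summed weight differences between partners tend to zero. So does the total weight of all other atoms of either operator.

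The limiting weights are positive, distinct and summable. Hence, for each $m$, the $m$-th finite-volume eigenpair is eventually the partner of the $m$-th infinite-volume eigenpair. This proves (i).

**(ii)** Now $\sum_ne^{-bL_n}<\infty$ for every $b>0$. For small $s>0$, (5.4) and Markov's inequality give

$$
\mathbb P\big(D>e^{-(1-a-s)L}\big)\preceq e^{-s^2L/2}.
$$

So $D\le e^{-(1-a)L+o(L)}$ almost surely. By (7.1), the same bound holds for each eigenfunction error.

The Borel–Cantelli lemma also gives $\zeta,|\xi_\pm|\le e^{o(L)}$, $\hat{\mathbb P}$-a.s. So (6.2) gives the matching lower bound for the eigenfunctions. By (6.1) and the density of the eigenvalues, it gives the lower bound for $D$ too. Monotonicity in $I$ makes these statements simultaneous in $I$.

For the eigenvalues, by (4.2) we must show $|w|=e^{-2L+o(L)}$. By (3.3) and (3.5), $|\epsilon_\pm|=e^{-2L+o(L)}$, which gives the upper bound.

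For the lower bound, condition on $\lambda$, $\theta$, $W_1$, $W_2|_{\mathbb R_-}$ and $W_2(L)$. This fixes $\epsilon_-$ and $\xi_+$. Then $1/\epsilon_+-1/\epsilon_-$ is Gaussian with variance

$$
V'=4\min_{x\in\mathbb R}\int_0^L(S_t^{-2}-x)^2\,dt .
$$

Comparing the intervals $[0,1]$ and $[L-1,L]$ shows that $V'\ge e^{4L-o(L)}$ almost surely. For each $b>0$, the event $|1/\epsilon_+-1/\epsilon_-|\le e^{-bL}\sqrt{V'}$ has probability at most $e^{-bL}$. By Borel–Cantelli,

$$
|w|=|\epsilon_+\epsilon_-|\,\big|1/\epsilon_+-1/\epsilon_-\big|\ge e^{-2L-o(L)}.
$$

Since $2L=\kappa^2\tau$, the proof is complete. ∎

## 8. Proof of Theorem 3

The case $c>c_*$ follows from Theorem 2(i). Assume now that $L_n=c'\log n$ with $c'\le1/(1-a)$. We work under $\hat{\mathbb P}$ and write $z(t)=|z(t)|e(\phi_t)$.

*Step 1: growth of $z$.* For $t\ge0$, the process $X=S^2M$ satisfies $dX=2X\,dW_1+2\,dW_2$. So $U=\operatorname{arsinh}X$ satisfies $dU=2\,dB-2\tanh U\,dt$ for a Brownian motion $B$, with $U_0=0$. When $|U|\ge1$, the drift points to the origin and has size at least $1$. Hence

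$$
|U_t|\le1+\sup_{u\le t}\big(2|B_t-B_u|-(t-u)\big).
$$

The supremum of the right side over $t\in[k,k+1]$ has an exponential tail, uniformly in $k$. So $U_t=O(\log t)$ almost surely. By (3.1), $|z|=S^{-1}\cosh U$, and therefore

$$
\log|z(t)|=t-W_1(t)+O(\log t). \tag{8.1}
$$

*Step 2: a necessary condition for convergence.* Suppose that $(\nu,\Phi)$ are eigenpairs of $\mathcal S_L$ with $\Phi\to\Psi$ in $\mathcal F_a$ along $L=L_n$. Then $|\Phi(t)|\le Ce^{-a|t|}$ uniformly in $n$. By (2.1),

$$
(\nu-\lambda)\int_{-L}^Ly^\top\Phi=[y,\Phi](L)-[y,\Phi](-L).
$$

The integral tends to $N$, so $|\nu-\lambda|\le e^{-(1+a)L+o(L)}$. Using (2.1) again, with (8.1) and $a>0$,

$$
\big|[z,\Phi](L)-[z,\Phi](0)\big|\le|\nu-\lambda|\int_0^L|z||\Phi|\le e^{-2aL+o(L)}\to0 .
$$

Now $[z,\Phi](0)\to-1/N$, and $\Phi(L)\parallel e(\beta_+)$. It follows that

$$
\liminf_n\ e^{-aL_n}|z(L_n)|\,|\sin(\phi_{L_n}-\beta_+)|>0. \tag{8.2}
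$$

*Step 3: (8.2) fails almost surely.* For a large integer $k$, put $\delta=e^{-(1-a)k}$. Let $P_k$ count the $n$ with $L_n\in[k+1,k+2]$ and $|\sin(\phi_{L_n}-\beta_+)|\le\delta$. The number $m$ of points $L_n$ in this interval is of order $e^{k/c'}$, and their gaps are of order $1/m$. By the assumption on $c'$, $m\delta$ is bounded below.

Under $\mathbb P_0$ and given $\mathscr B_k$, the angle $\phi$ evolves after time $k$ as a Brownian motion with drift $\lambda$, by (F2). Modulo $\pi$, its density at times in $[k+1,k+2]$ lies between two positive absolute constants. Its transition density over a time $h\le1$ is at most $Ch^{-1/2}$. So $\mathbb E_0[P_k\mid\mathscr B_k]$ is of order $m\delta$, and

$$
\mathbb E_0[P_k^2\mid\mathscr B_k]\le Cm\delta+C\delta^2\sum_{1\le i<j\le m}\sqrt{\frac m{j-i}}\le C(m\delta)^2 .
$$

The second moment method gives $\mathbb P_0(P_k>0\mid\mathscr B_k)\ge c_1>0$.

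By Lemma 3.1, the conditional density of $\hat{\mathbb P}$ on $\mathscr B_{k+2}$, given $\mathscr B_k$, is

$$
\varrho=\frac{S_k^2S_{-k}^2}{S_{k+2}^2S_{-k-2}^2}.
$$

By (F2), $\mathbb E_0[\varrho^{-1}\mid\mathscr B_k]=e^{16}$. The Cauchy–Schwarz inequality gives

$$
\hat{\mathbb P}(P_k>0\mid\mathscr B_k)\ge e^{-16}c_1^2 .
$$

Almost surely, $W_1(k)\ge\sqrt k$ for infinitely many even $k$. By Lévy's conditional Borel–Cantelli lemma, infinitely many of these $k$ also have $P_k>0$. At the corresponding points $L_n$, (8.1) bounds the expression in (8.2) by $e^{-\sqrt k+O(\log k)}$. So (8.2) fails $\hat{\mathbb P}$-a.s.

Hence, almost surely, no eigenfunction of $\mathcal S_\infty$ is a limit of finite-volume eigenfunctions along $(L_n)$. If $\mu_{L_n}\to\mu_\infty$, then every atom of $\mu_\infty$ would be a limit of atoms of $\mu_{L_n}$. So this convergence fails too. ∎

## 9. Proof of Theorem 4

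We use the known link between exponential Brownian functionals and the Liouville operator [CT, MY]. By scaling and symmetry, take $\kappa=1$ and $r\ge0$. In this section $K_\nu$ denotes the modified Bessel function.

Dufresne's identity [MY] says that $1/(2\int_0^\infty S^2)$ is a standard exponential variable. Hence, for $x>0$,

$$
\mathbb E\exp\Big(-\frac{x^2}2\int_0^\infty S^2\Big)=\int_0^\infty e^{-v-x^2/(4v)}\,dv=xK_1(x).
$$

Write $\|S\|_{L^2}^{-2}=\int_0^\infty x\,e^{-x^2\|S\|_{L^2}^2/2}\,dx$. Apply Dufresne's identity on $(-\infty,0]$ and, by the Markov property, on $[r,\infty)$. This gives

$$
\mathbb E\frac{S_r^2}{\|S\|_{L^2}^2}=\int_0^\infty x^2K_1(x)\,\mathbb E\Big[xS_r^3K_1(xS_r)\,e^{-\frac{x^2}2\int_0^rS^2}\Big]dx .
$$

The law of $\log S$ on $[0,r]$ has density $e^{-B_r-r/2}$ with respect to that of a standard Brownian motion $B$. So the right side equals $e^{-r/2}\langle\psi,T_r\psi\rangle_{L^2(dx/x)}$, where

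$$
\psi(x)=x^2K_1(x),\qquad T_r\psi(x)=\mathbb E\Big[\psi(xe^{B_r})\,e^{-\frac{x^2}2\int_0^re^{2B}}\Big].
$$

By the Feynman–Kac formula, $T_r$ is generated by $\frac12((x\partial_x)^2-x^2)$ on $L^2(dx/x)$. This operator is diagonalized by the Kontorovich–Lebedev transform $\hat\psi(\nu)=\int_0^\infty\psi(x)K_{i\nu}(x)\,dx/x$. Its Plancherel formula gives

$$
\langle\psi,T_r\psi\rangle=\frac2{\pi^2}\int_0^\infty e^{-r\nu^2/2}\,\hat\psi(\nu)^2\,\nu\sinh(\pi\nu)\,d\nu .
$$

By [GR, 6.576.4],

$$
\hat\psi(2t)=\int_0^\infty xK_1(x)K_{2it}(x)\,dx=\frac12\big|\Gamma(\tfrac32+it)\,\Gamma(\tfrac12+it)\big|^2=\frac{\pi^2(t^2+\frac14)}{2\cosh^2\pi t},
$$

where $\Gamma$ is now Euler's function. Substituting $\nu=2t$ and $\sinh2\pi t=2\sinh\pi t\cosh\pi t$ gives the stated formula. ∎

## References

- [Ca] R. Carmona, *One-dimensional Schrödinger operators with random or deterministic potentials: new spectral types*, J. Funct. Anal. 51 (1983).
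- [CT] A. Comtet, C. Texier, *One-dimensional disordered supersymmetric quantum mechanics: a brief survey*, arXiv:cond-mat/9707313.
- [DL] L. Dumaz, C. Labbé, *The 1d Stochastic Dirac Operator*, arXiv:2611.25233.
- [Du] R. Ducatez, *A forward–backward random process for the spectrum of 1D Anderson operators*, arXiv:1711.11302.
- [GK] F. Germinet, F. Klopp, *Spectral statistics for random Schrödinger operators in the localized regime*, J. Eur. Math. Soc. 16 (2014); arXiv:1011.1832.
- [Go] A. A. Gogolin, Zh. Eksp. Teor. Fiz. 71 (1976), 1912.
- [GR] I. S. Gradshteyn, I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.
- [ISOF] D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky, Ya. V. Fominov, *Hybridization of wave functions in one-dimensional localization*, arXiv:1111.0339.
- [Ko] I. V. Kolokolov, *Functional integration method for 1D localization, multipoint correlators and persistent current in mesoscopic ring at arbitrary magnetic fields*, arXiv:cond-mat/9402084.
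- [MY] H. Matsumoto, M. Yor, *Exponential functionals of Brownian motion, I*, Probab. Surveys 2 (2005).
- [RV] B. Rifkind, B. Virág, *Eigenvectors of the critical 1-dimensional random Schrödinger operator*, arXiv:1605.00118.
- [VV] B. Valkó, B. Virág, *Palm measures for Dirac operators and the Sine beta process*, arXiv:2207.10626.
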